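# Sequential Clearing in Dynamic Financial Networks: Exact Guarantees Beyond the Pro-Rata Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calafiore, Fracastoro and Proskurnikov proved that multi-period clearing can be carried out optimally one period at a time if all banks pay pro rata, and showed by example that this fails for unrestricted payments. We determine the exact worst-case performance of sequential clearing on every network, with any set of banks exempt from the pro-rata rule. The worst ratio to the optimal loss is a number $\kappa$ defined by the network structure. Time decoupling holds for all liabilities on a graph if and only if a simple forbidden pattern is absent. For $n\ge3$ unrestricted banks the largest ratio is $n-2$. Over networks with $\kappa\le k$, no causal policy has a better guarantee than sequential clearing, for any integer $k$, horizon and interest rate. We also find the exact range of bank-dependent interest rates for which optimal payments respect the priority of debt claims.

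## 1. Introduction

A bank that misses a payment passes its shortfall to its creditors, who may then miss payments of their own. Eisenberg and Noe [1] described the outcome of this process when all claims are settled at once. Later work lets unpaid debts roll forward, so that a bank can recover when cash arrives [2–6]. Payments are then irrevocable decisions, usually made before future inflows are known.

Our starting point is the model of Calafiore, Fracastoro and Proskurnikov [2], which minimizes unpaid debt summed over time. With a common interest rate, they prove two theorems. For unrestricted payments, optimal plans obey the absolute priority rule. For pro-rata payments, the optimal plan is unique and is found by maximizing the payments of each period in turn. A four-bank example, with losses $4$ and $3$, shows that this sequential approach can be suboptimal without the pro-rata rule. They give no bound on the gap.

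The same authors added cash injections in [3], and studied the benefit of dropping the pro-rata rule in the static model in [7]. Papachristou, Banerjee and Kleinberg [4] consider pro-rata clearing with new liabilities and interventions, and note that maximal clearing in each round need not be optimal there. Barratt and Boyd [5] allow unrestricted payments in a related model and handle unknown inflows by model predictive control. A classical analogue of our question is the optimality of greedy minimum-cost flows on series-parallel networks [8], where the source and sink are fixed. We know of no earlier approximation guarantee, or characterization of optimality, for non-proportional sequential clearing in the model of [2].

Here an arbitrary set $F$ of banks may divide payments freely, while the others pay pro rata. The two cases of [2] are $F=\emptyset$ and $F=\{1,\dots,n\}$. Our main result, Theorem 2, gives the exact worst-case ratio of the sequential approach for every graph, every $F$ and all proportions. Corollary 1 replaces the pro-rata hypothesis of [2] by a necessary and sufficient condition. Theorem 3 shows that the guarantee is minimax optimal among causal policies. Theorem 1, which comes first, extends both theorems of [2] to all strictly increasing losses and to the largest possible range of bank-dependent rates.

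Sections 2 and 3 fix the notation and the payment rules. Section 4 states the results, Section 5 gives examples, and Section 6 concludes. All proofs are in the appendix.

## 2. Preliminaries and notation

Inequalities and minima of vectors are entrywise. We write $\mathbf 1_i$ for the $i$th unit vector and $|x|$ for the sum of the entries of $x\ge0$.

Throughout, $\mathcal G=(\mathcal V,\mathcal E)$ is a loopless directed graph on $\mathcal V=\{1,\dots,n\}$ with at least one arc. If $i\to j$ is an arc, then $j$ is a *creditor* of $i$. A *sink* is a node without creditors. A *path* has distinct nodes, and its length is its number of arcs.

## 3. The Eisenberg–Noe model with free and pro-rata banks

A *structure* $\mathcal S=(\mathcal G,F,A)$ consists of a graph, a set $F\subseteq\mathcal V$ of *free* banks, and proportions $A=(a_{ij})$. For each non-sink $i\notin F$, the row $(a_{ij})_j$ is a probability vector whose support is the set of creditors of $i$.

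Payments travel through *channels*. A channel $e$ has an owner $o(e)$ and a probability vector $a_e\in\mathbb R^n$ that divides the payment among the recipients.

- A free bank $i$ owns one channel $e=(i,j)$ for each creditor $j$, with $a_e=\mathbf 1_j$.
- A non-sink $i\notin F$ owns a single channel, with $a_e=(a_{ij})_j$.

Liabilities and payments are nonnegative vectors indexed by channels. Let $B$ be the matrix with columns $\mathbf 1_{o(e)}-a_e$. If $x$ corresponds to the payment matrix $P$, then $Bx=P\mathbf 1-P^\top\mathbf 1$ is the net outflow and $|x|$ is the total paid. The *drop* of $\pi\in\mathbb R^n$ along $e$ is
$$\nabla_e\pi\doteq(B^\top\pi)_e=\pi_{o(e)}-a_e^\top\pi .$$

When $F=\emptyset$, we identify channels with their owners and write $\bar p$ for the vector of total debts, with zeros at sinks. For $c\ge0$, the polytope $\{p:0\le p\le\bar p,\ p\le c+A^\top p\}$ has a greatest element $p^*[c]$, the greatest clearing vector ([1]; [2, Lemma 1]).

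## 4. Dynamic financial networks

An *instance on $\mathcal S$* consists of initial liabilities $\bar x\ge0$, a horizon $T\ge1$, and inflows $c(0),\dots,c(T-1)\in\mathbb R^n_+$. An *instance on $(\mathcal G,F)$* may use any liability matrix whose graph is a subgraph of $\mathcal G$, with the proportions given by that matrix.

The overdue debt of bank $i$ grows by a factor $\alpha_i\ge1$ per period, and we put $\alpha_e\doteq\alpha_{o(e)}$. The factor of a sink plays no role, so we set it equal to the largest factor. A *plan* $[x]=(x(0),\dots,x(T-1))$ generates
$$\bar x_e(t+1)=\alpha_e\big(\bar x_e(t)-x_e(t)\big),\qquad w(t+1)=w(t)+c(t)-Bx(t),$$
starting from $\bar x(0)=\bar x$ and $w(0)=0$. It is *admissible* if $0\le x(t)\le\bar x(t)$ and $w(t+1)\ge0$ for all $t<T$.

Bank $i$ is *indebted at $t$* if $x_e(t)<\bar x_e(t)$ for one of its channels. The plan obeys *absolute priority* if $w_i(t+1)=0$ whenever $i$ is indebted at $t$. As in [2], the loss is
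$$L=\sum_{t=0}^{T-1}\delta(t),\qquad \delta(t)\doteq|\bar x(t)-x(t)|.$$
Its minimum over admissible plans is denoted by $L^*$.

A plan is *sequential* if each $x(t)$, given the earlier payments, solves
$$\max\ |x|\quad\text{s.t.}\quad 0\le x\le\bar x(t),\quad Bx\le w(t)+c(t).\tag{1}$$
Ties may be broken arbitrarily.

### 4.1 The absolute priority rule

The relevant condition is that interest rates do not decrease along chains of debt:
$$\alpha_i\le\alpha_j\quad\text{for every arc } i\to j.\tag{2}$$

**Theorem 1.** *Let $J$ be any function of the unpaid amounts $\bar x_e(t)-x_e(t)$ that is strictly increasing in each of them.*

*(a) Under (2), every admissible plan minimizing $J$ obeys absolute priority. Moreover, for $t\ge1$ there is no $\xi\ne0$ with $0\le\xi\le x(t)$ and $B\xi=0$.*

*(b) Under (2) with $F=\emptyset$, the sequential plan is unique and minimizes every unpaid amount in every period simultaneously. If all factors equal $\alpha$, it is given by*
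$$\sum_{k=0}^t\alpha^{-k}x(k)=p^*\Big[\sum_{k=0}^t\alpha^{-k}c(k)\Big].\tag{3}$$

*(c) If (2) fails, there is an instance on $(\mathcal G,F)$ in which no minimizer of $L$ obeys absolute priority or is sequential.*

For $F=\mathcal V$, the last assertion of (a) says that payments after period $0$ contain no cycle. Thus (a) and (b) contain Theorems 1 and 2 of [2], respectively. Formula (3) is a discounted counterpart of the recovery of static clearing from interest-free dynamics in [6, 9].

From now on all factors equal $\alpha\ge1$, as in [2], and
$$\Lambda\doteq1+\alpha+\dots+\alpha^{T-1}.$$

### 4.2 The exact performance of the sequential approach

A *routing* $\tau$ is a set of channels with distinct owners. Banks owning no channel of $\tau$ are *terminal*. The *$\tau$-walk* moves from the owner of $e\in\tau$ to a bank drawn from $a_e$, and stops at terminal banks. Let $h_\tau(i)$ be its expected number of steps from $i$. This is the total unpaid debt caused by a unit shortfall at $i$ that is passed on along $\tau$.

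**Definition 1.** A *trap* consists of an arc $v\to b$ with $v\in F$ and two routings $\tau,\sigma$, where $b$ is terminal for $\tau$, such that some $\pi\in\mathbb R^n_+$ satisfies:

- (T1) $\nabla_e\pi\ge1$ for $e\in\tau$;
- (T2) $\nabla_e\pi\le1$ for $e\in\sigma$ and for $e=(v,b)$;
- (T3) with probability one, the $\sigma$-walk from $b$ stops at $v$ or at a bank where $\pi=0$.

Let $\kappa=\kappa(\mathcal S)$ be the maximum of $1$ and the values $h_\tau(v)$ over all traps.

In a trap, it is optimal for the current period that $v$ pay $b$ and pass its shortfall along $\tau$. If $b$ later receives cash, it could have absorbed that shortfall at cost $1$ instead of $h_\tau(v)$.

There are finitely many candidate traps, and each can be tested by a linear feasibility problem. Lemma 1 in the appendix shows that $\kappa$ is finite. It does not depend on $\bar x$, $T$, $\alpha$ or the inflows.

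**Theorem 2.** *Fix a structure $\mathcal S$ and $\alpha\ge1$.*

*(a) In any instance on $\mathcal S$, let $\delta(t)$ and $L$ be the losses of a sequential plan, and let $\delta'(t)$ be those of any admissible plan. Then*
$$\delta(t)\le\kappa\,\delta'(t)\quad\text{for all }t,\qquad L\le\frac{\kappa\Lambda}{\kappa+\Lambda-1}\,L^*.\tag{4}$$

*(b) The supremum of $L/L^*$, over all instances on $\mathcal S$ with $L^*>0$ and all sequential plans, equals $\kappa$.*

If $F=\emptyset$ there are no traps, so $\kappa=1$ and we recover the time decoupling of [2]. The first inequality in (4) also gives the factor $\kappa$ for every nonnegative combination of the $\delta(t)$, including the terminal debt alone.

We next identify exactly where the pro-rata rule is needed. A *fork* consists of four distinct banks $v,u,b,f$ such that $v\in F$, the arcs $v\to u\to f$ and $v\to b$ are present, and $b$ is not a sink. A *causal policy* produces an admissible plan by choosing $x(t)$ from the liabilities, $F$, $T$, $\alpha$ and $c(0),\dots,c(t)$.

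**Corollary 1.** *For any $\mathcal G$, $F$ and $\alpha\ge1$, the following are equivalent.*

*(a) In every instance on $(\mathcal G,F)$, every sequential plan is optimal.*

*(b) Some causal policy is optimal in every instance on $(\mathcal G,F)$.*

*(c) There is no fork.*

For unrestricted payments, $\kappa$ is a path length. A *detour* of a path $q_0\to\dots\to q_\ell$ is a walk from $q_0$ with $m\ge2$ arcs, whose interior nodes are distinct and off the path, such that either

- it ends at some $q_j$, $0\le j\le\ell$, and $m\ge j$; or
- it ends at a further node off the path, and $m\ge\ell$.

For acyclic $\mathcal G$, let $H(i)$ be the length of a longest path from $i$. Let $H_2(v)$ be the second largest value of $H$ among the creditors of $v$, counted with multiplicity. Put $H_2(v)=0$ if $v$ has fewer than two creditors.

**Corollary 2.**

*(a) If $F=\mathcal V$, then $\kappa$ is the greatest length $\ell\ge2$ of a path that has a detour, or $1$ if there is none. Its maximum over graphs with $n\ge3$ nodes is $n-2$.*

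*(b) If $\mathcal G$ is acyclic and $F\neq\emptyset$, then $\kappa\le1+\max_{v\in F}H_2(v)$, with equality when $F=\mathcal V$.*

### 4.3 Optimality among causal policies

A causal policy could try to hedge against future inflows by spreading its payments, randomizing, or holding cash back. None of this improves the worst case.

**Theorem 3.** *Let $F=\mathcal V$ and $\alpha\ge1$, and allow policies to be randomized.*

*(a) For all integers $k\ge2$ and $T\ge1$ and every $\varepsilon>0$, there is an acyclic liability network with $\kappa=k$ on which every causal policy satisfies, for some inflow sequence with $L^*>0$,*
$$\mathbb E L\ge\Big(\frac{k\Lambda}{k+\Lambda-1}-\varepsilon\Big)L^*.$$

*(b) For every $n\ge4$, there are a network with $n$ banks and a horizon such that every causal policy obeying absolute priority satisfies $\mathbb EL\ge(n-2\sqrt n)L^*$ for some inflow sequence with $L^*>0$.*

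Together with (4), this shows that the best causal guarantee over networks with $\kappa\le k$ is exactly $k\Lambda/(k+\Lambda-1)$, for every $T$ and $\alpha$. The sequential approach attains it.

## 5. Numerical illustration

**Example 1.** The counterexample in [2] has arcs $1\to2\to4$ and $1\to3\to4$, with $F=\mathcal V$, $T=2$ and $\alpha=1$. Here $\kappa=\Lambda=2$, so (4) gives $L\le\frac43L^*$. The losses $4$ and $3$ found there are therefore the worst possible for this graph, horizon and rate.

**Example 2.** The five-node network of [2, Section 5] has arcs $1\to2$, $2\to3$, $3\to1$, $3\to4$ and $4\to1$, and an arc from each of these four banks to the sink $5$. The path $3\to1\to2\to5$ has the detour $3\to4\to1$, so $\kappa=3$ when all banks are free. Only bank $3$ can play the role of $v$ in a fork. Imposing the pro-rata rule on bank $3$ alone therefore makes every sequential plan optimal for the resulting problem.

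**Example 3.** Take $F=\mathcal V$, $\alpha=1$, $T\ge2$, and unit debts on $v\to b$, $b\to v$ and a chain $v\to q_1\to\dots\to q_\ell$. The only inflow is one unit to $b$ in period $1$.

The unique sequential plan cancels the two-cycle in period $0$. The inflow then never reaches the chain, and $L=\ell T$. By waiting one period and sending the inflow through $v$ along the chain, one obtains loss $\ell+T+1$. For $\ell=10$ and $T=30$, the two losses are $300$ and $41$. As $T\to\infty$ their ratio tends to $\ell=n-2$, so the extremal ratio does not rely on ties.

## 6. Conclusions

The worst-case ratio of period-by-period clearing is exactly $\kappa(\mathcal S)$. To decouple the problem in time on a given graph, it is necessary and sufficient to impose the pro-rata rule on the banks at which a fork would start. When forks remain, sequential clearing is still minimax optimal in the sense of Theorem 3.

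We have not determined the best causal ratio for an individual network. For $n$ free banks and policies obeying absolute priority, the best guarantee lies between $n-2\sqrt n$ and $n-2$, and its second-order term remains open.

## References

[1] L. Eisenberg and T. H. Noe. Systemic risk in financial systems. *Management Science* 47(2):236–249, 2001.

[2] G. C. Calafiore, G. Fracastoro and A. V. Proskurnikov. Clearing payments in dynamic financial networks. *Automatica* 158:111299, 2023. Numbering follows arXiv:2201.12898.

[3] G. C. Calafiore, G. Fracastoro and A. V. Proskurnikov. Control of dynamic financial networks. *IEEE Control Systems Letters* 6:3206–3211, 2022.

[4] M. Papachristou, S. Banerjee and J. Kleinberg. Dynamic interventions for networked contagions. arXiv:2205.13394.

[5] S. Barratt and S. Boyd. Multi-period liability clearing via convex optimal control. arXiv:2005.09066.

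[6] T. Banerjee, A. Bernstein and Z. Feinstein. Dynamic clearing and contagion in financial networks. arXiv:1801.02091.

[7] G. C. Calafiore, G. Fracastoro and A. V. Proskurnikov. Optimal clearing payments in a financial contagion model. arXiv:2103.10872.

[8] W. W. Bein, P. Brucker and A. Tamir. Minimum cost flow algorithms for series-parallel networks. *Discrete Applied Mathematics* 10:117–124, 1985.

[9] I. M. Sonin and K. Sonin. Banks as tanks: a continuous-time model of financial clearing. arXiv:1705.05943.

[10] V. V. Vazirani. *Approximation Algorithms*. Springer, 2001.

[11] A. Borodin and R. El-Yaniv. *Online Computation and Competitive Analysis*. Cambridge University Press, 1998.

## A. Appendix: proofs

### A.1 Technical preliminaries

The first two lemmas are standard facts about Markov chains and linear programs.

**Lemma 1.** *Suppose the $\tau$-walk from $i$ stops almost surely. Let $y_e$ be its expected number of uses of channel $e$, and let $\mu$ be the law of its final bank. Then, for every $\pi\in\mathbb R^n$,*
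$$|y|=h_\tau(i),\qquad By=\mathbf 1_i-\mu,\qquad \sum_e y_e\nabla_e\pi=\pi_i-\mu^\top\pi.\tag{5}$$
*If $\pi\ge0$ satisfies (T1), then every $\tau$-walk stops almost surely and $h_\tau\le\pi$.*

*Proof.* A finite chain that stops almost surely has finite expected duration. Counting departures minus arrivals at each bank gives the formula for $By$, and multiplying by $\pi^\top$ gives the last identity. The same counting applies to any walk truncated after $N$ steps. Under (T1), it bounds the expected truncated duration by $\pi_i$. Now let $N\to\infty$. ∎

**Lemma 2.** *A feasible $x(t)$ solves (1) if and only if there is $\pi\ge0$ such that*
$$w_i(t+1)>0\Rightarrow\pi_i=0,\qquad x_e(t)<\bar x_e(t)\Rightarrow\nabla_e\pi\ge1,\qquad x_e(t)>0\Rightarrow\nabla_e\pi\le1.\tag{6}$$
*In particular, sequential plans obey absolute priority.*

*Proof.* These are the complementary slackness conditions, with $\pi$ the multiplier of the cash constraint. An indebted bank has $\pi_i\ge1$, and hence $w_i(t+1)=0$. ∎

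We describe a plan by its *discounted residuals*
$$r_e(t)\doteq\alpha_e^{-t}\big(\bar x_e(t)-x_e(t)\big)=\bar x_e-\sum_{k\le t}\alpha_e^{-k}x_e(k).$$
They determine the plan. The constraints $0\le x(t)\le\bar x(t)$ become
$$\bar x\ge r(0)\ge\dots\ge r(T-1)\ge0.\tag{7}$$

Put $z_j(t)\doteq\sum_{k\le t}\alpha_j^{-k}\big(c(k)-Bx(k)\big)_j$. Summation by parts gives
$$z_j(t)=\alpha_j^{-t}w_j(t+1)+\sum_{k<t}\big(\alpha_j^{-k}-\alpha_j^{-k-1}\big)w_j(k+1).\tag{8}$$
For a channel $e$ with $a_{ej}>0$, put $\gamma=\alpha_e/\alpha_j$. In the same way,
$$\sum_{k\le t}\alpha_j^{-k}x_e(k)=\bar x_e-\gamma^tr_e(t)-\sum_{k<t}(\gamma^k-\gamma^{k+1})r_e(k).$$
Under (2) we have $\gamma\le1$, so
$$z_j(t)=\sum_{o(e)=j}r_e(t)-\Psi_{j,t}(r),\tag{9}$$
where $\Psi_{j,t}$ is affine, nondecreasing, and independent of the channels owned by $j$. For a common factor $\alpha$, this reads
$$z(t)=Br(t)-d(t),\qquad d(t)\doteq B\bar x-\sum_{k\le t}\alpha^{-k}c(k).\tag{10}$$
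This is a discounted form of the net-worth invariant used in [5].

Call a sequence $r$ *weakly admissible* if it satisfies (7) and $z(t)\ge0$ for all $t$.

**Lemma 3.** *Assume (2).*

*(a) The residuals of an admissible plan are weakly admissible. If the plan obeys absolute priority, then $z_j(t)=0$ whenever $j$ is indebted at $t$.*

*(b) For every weakly admissible $r'$, there is an admissible plan that obeys absolute priority and has residuals $r\le r'$.*

*Proof.* Part (a) follows from (8), since a bank indebted at $t$ is indebted at all earlier periods.

For (b) we use a variant of the advance-payment argument of [2]. By compactness, choose a weakly admissible $r\le r'$ minimizing $\sum_t|r(t)|$. Suppose that $j$ is indebted at $t$ and $z_j(t)>0$. Let $t_1$ be the first period after $t$ in which $j$ pays something, and let $e$ be a channel it then uses. If there is no such period, put $t_1=T$ and take any channel $e$ of $j$ with $r_e(t)>0$.

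For $t\le s<t_1$ we have $r_e(s)=r_e(t)>0$ and $z_j(s)\ge z_j(t)>0$. If $t_1<T$, we also have $r_e(t_1)<r_e(t)$. Lower $r_e(s)$ by a small $\varepsilon>0$ for all $t\le s<t_1$. This preserves (7). By (9), it lowers $z_j$ by $\varepsilon$ in those periods and lowers no other value of $z$. This contradicts minimality.

Hence $z_j(t)=0$ as long as $j$ is indebted. By (8), also $w_j(t+1)=0$ during that time. In the first period $t$ at which $j$ is not indebted, $w_j(t+1)=\alpha_j^tz_j(t)\ge0$. Afterwards $j$ pays nothing, so $w_j$ does not decrease. The plan is therefore admissible and obeys absolute priority. ∎

### A.2 Proof of Theorem 1

**(a)** Apply Lemma 3(b) to the residuals of a minimizer. Since $J$ is strictly increasing, the resulting plan is the minimizer itself. It therefore obeys absolute priority.

Suppose that $t\ge1$, $0\le\xi\le x(t)$, $\xi\neq0$ and $B\xi=0$. The payment matrix of $\xi$ is a circulation, so each of its arcs lies on a cycle. By (2), the factors $\alpha_i$ are constant on each connected component of its graph. Hence $\xi'_e\doteq\xi_e/\alpha_e$ also satisfies $B\xi'=0$.

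Replace $x(t-1)$ and $x(t)$ by $x(t-1)+\xi'$ and $x(t)-\xi$. This preserves $w$ and (7), lowers $r(t-1)$, and leaves the other residuals unchanged. That contradicts optimality.

**(b)** Each bank owns at most one channel. By (9), the minimum of two weakly admissible sequences is therefore weakly admissible. These sequences form a nonempty compact set, so it has a least element $r^*$. By Lemma 3(b), $r^*$ belongs to an admissible plan $[x^*]$. By Lemma 3(a), this plan minimizes all unpaid amounts.

Suppose a sequential plan agrees with $[x^*]$ before period $t$. Then $r(t)\ge r^*(t)$ gives $x(t)\le x^*(t)$. Since $x^*(t)$ is feasible in (1), equality holds. By induction, $[x^*]$ is the only sequential plan.

For a common factor, put $\hat C(t)=\sum_{k\le t}\alpha^{-k}c(k)$. By (10), the conditions $0\le r(t)\le\bar p$ and $z(t)\ge0$ say that $\bar p-r(t)$ lies in the static polytope with inflow $\hat C(t)$. These polytopes increase with $t$, and so do their greatest elements. Thus $\bar p-p^*[\hat C(t)]$ is the least weakly admissible sequence, which proves (3).

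**(c)** Let $i\to j$ be an arc with $\alpha_i>\alpha_j$. By our convention $j$ is not a sink, so there is an arc $j\to f$, possibly with $f=i$. Put debt $1$ on $i\to j$, debt $\alpha_i$ on $j\to f$, and no other debts. The only inflow is $c_i(0)=\alpha_i$.

Absolute priority forces both banks to pay $1$ in period $0$, after which nothing can be paid. The resulting loss is $(\alpha_i-1)\sum_{t<T}\alpha_j^t$. Alternatively, both banks can pay nothing in period $0$ and pay $\alpha_i$ in period $1$. This plan is admissible and changes the loss by
$$2-\Big(\frac{\alpha_i}{\alpha_j}-1\Big)\sum_{t=1}^{T-1}\alpha_j^t,$$
which is negative for large $T$. So no minimizer obeys absolute priority, and by Lemma 2 none is sequential. ∎

### A.3 Proof of Theorem 2

The upper bound follows the dual-fitting method [10]. Fix a sequential plan with residuals $r$, and fix a period $t$. For each period $s$, let $\pi^s$ satisfy (6).

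**Step 1: a potential.** Define
$$\Phi_i(h)=\max\{1+a_e^\top h:\ o(e)=i,\ r_e(t)>0\},$$
with value $0$ if $i$ is not indebted at $t$. The map $\Phi$ is continuous and monotone, and $\Phi(\pi^t)\le\pi^t$. Its iterates from $0$ therefore converge to a fixed point $h\ge0$. In particular,
$$\nabla_eh\ge1\quad\text{whenever } r_e(t)>0.\tag{11}$$

Let $\tau$ contain one maximizing channel for each indebted bank. Then $\nabla_eh=1$ on $\tau$, and $h$ vanishes at terminal banks. Lemma 1 gives $h=h_\tau$.

**Step 2: channels that have carried a payment.** We claim that
$$\nabla_eh\le\kappa\quad\text{whenever } r_e(t)<\bar x_e.\tag{12}$$
Let $v=o(e)$. If $v$ is not indebted at $t$, the drop is at most $0$. If $e\in\tau$, it equals $1$. Otherwise $v$ owns at least two channels, so $v\in F$ and $e=(v,b)$. Choose $s\le t$ with $x_e(s)>0$, and let $\tau'$ be $\tau$ with the channel of $b$, if any, removed.

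We construct a trap using $\tau'$ and $\pi=\pi^s$. Since $r(s)\ge r(t)$, condition (T1) for $\tau'$ follows from (6).

Let $Z=\{v\}\cup\{i:\pi_i=0\}$. Let $U$ be the set of banks from which $Z$ cannot be reached along positive payments of period $s$; in particular, $U\cap Z=\emptyset$. For $i\in U$, (6) gives $w_i(s+1)=0$, so
$$(Bx(s))_i=w_i(s)+c_i(s)\ge0.$$
No payment leaves $U$. Hence $\sum_{i\in U}(Bx(s))_i$ is minus the total payment entering $U$, and that total must be zero. As $v$ pays $b$, we get $b\notin U$.

For each bank outside $U\cup Z$, choose a channel used in period $s$ that has a recipient strictly closer to $Z$ in the graph of those payments. Let $\sigma$ consist of these channels. The $\sigma$-walk from $b$ never enters $U$. From every bank outside $U$, it reaches $Z$ within $n$ steps with positive probability. So it stops in $Z$ almost surely, which is (T3). Condition (T2) follows from (6).

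We have obtained a trap, so $h_{\tau'}(v)\le\kappa$. The $\tau$-walk follows the $\tau'$-walk until the latter stops, and can continue only from $b$. Therefore $h_v\le h_{\tau'}(v)+h_b\le\kappa+h_b$, which proves (12).

**Step 3: comparison.** Let $r'$ be the residuals of any admissible plan. Since $h$ vanishes at banks that are not indebted, Lemma 3(a) and (10) give
$$h^\top Br(t)=h^\top d(t)\le h^\top Br'(t).$$
Thus $\sum_e\nabla_eh\,\big(r'_e(t)-r_e(t)\big)\ge0$.

Put $g_e=\min(\nabla_eh,\kappa)$. If $g_e<\nabla_eh$, then (12) gives $r_e(t)=\bar x_e\ge r'_e(t)$. Replacing $\nabla_eh$ by $g_e$ therefore does not decrease the sum. Using (11) and $\kappa\ge1$, we obtain
$$|r(t)|\le\sum_eg_er_e(t)\le\sum_eg_er'_e(t)\le\kappa|r'(t)|.$$
Multiplying by $\alpha^t$ gives the first inequality in (4).

A sequential plan minimizes $\delta(0)$, and (7) gives $L\le\Lambda\delta(0)$. Hence
$$L^*\ge\delta(0)+\frac{L-\delta(0)}{\kappa}\ge\frac L\kappa+\Big(1-\frac1\kappa\Big)\frac L\Lambda=\frac{\kappa+\Lambda-1}{\kappa\Lambda}\,L.$$
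This proves (a).

**Step 4: sharpness.** If $\kappa=1$, it suffices to take one unit debt and no cash. Otherwise take a trap with $h_\tau(v)=\kappa$ and its vector $\pi$. Let $y$ be the usage vector of the $\tau$-walk from $v$. Let $y'$ and $\mu'$ be the usage vector and final law of the $\sigma$-walk from $b$. For $T\ge2$, define
$$x=\mathbf 1_{(v,b)}+y',\qquad\bar x=x+y,\qquad c(0)=(1-\mu'_v)\mathbf 1_v,\qquad c(1)=\alpha\mathbf 1_b,$$
with no later inflows.

By (5), $Bx=\mathbf 1_v-\mu'$. So the payment $x(0)=x$ is feasible, and by (T3) it leaves cash only where $\pi=0$. Its residual is $y$. Conditions (T1) and (T2) now give (6), so $x$ solves (1) in period $0$.

The owners of channels in $\tau$ have $\pi\ge1$ and differ from $b$. They therefore hold no cash and receive no further inflow. In each later period, the zero payment satisfies (6) with multiplier $h_\tau$. This gives a sequential plan with $r(t)=y$ for all $t$, and $L=\kappa\Lambda$.

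On the other hand, $d(0)=By-w(1)\le\mathbf 1_v$ by (5). Hence $d(t)\le\mathbf 1_v-\mathbf 1_b=B\mathbf 1_{(v,b)}$ for $t\ge1$. The sequence with $r'(0)=\bar x$ and $r'(t)=\mathbf 1_{(v,b)}$ for $t\ge1$ is thus weakly admissible. Lemma 3(b) yields $L^*\le|\bar x|+\Lambda-1$, while $L^*>0$ by (a). As $T\to\infty$,
$$\frac L{L^*}\ge\frac{\kappa\Lambda}{|\bar x|+\Lambda-1}\longrightarrow\kappa.\qquad∎$$

### A.4 Proof of Corollary 1

The implication (a)⇒(b) is immediate.

**(c)⇒(a).** Absence of forks passes to subgraphs. By Theorem 2, it suffices to show that a trap with $h_\tau(v)>1$ yields a fork.

In such a trap, $\tau$ contains an arc $v\to u$ with $u$ nonterminal, so $u\ne b$. By (T1), some creditor $f$ of $u$ has $\pi_f\le\pi_u-1$. Also $\pi_b\ge\pi_v-1\ge\pi_u\ge1$. Hence $f\notin\{v,u,b\}$. Since $\pi_b>0$ and $b\ne v$, (T3) shows that $b$ is not a sink. This is a fork.

**(b)⇒(c).** Suppose there is a fork, and let $b\to g$ be an arc. Put unit debts on $v\to u$, $v\to b$ and $b\to g$. On $u\to f$ put debt $2$ if $g=u$, and debt $1$ otherwise. Only $v$ has two creditors, so the pro-rata rule imposes no constraint.

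Take $c(0)=0$ if $g=v$, and $c(0)=\mathbf 1_v$ otherwise. Then $d_v(0)=1$, $d_u(0)=d_b(0)=0$ and $d_f(0)\le-1$, and the other entries of $d(0)$ are nonpositive. Let $T=9$, so that $\Lambda\ge9$. Consider the three continuations $c(1)\in\{0,\alpha\mathbf 1_u,\alpha\mathbf 1_b\}$, with no later inflows. A causal policy that is optimal for all three must use the same $r(0)$ in each.

Suppose $c(1)=\alpha\mathbf 1_b$. The sequence $\bar x,\mathbf 1_{(v,b)},\mathbf 1_{(v,b)},\dots$ is weakly admissible, so $L^*\le\Lambda+4$. By (10), every admissible plan has $r_{vu}+r_{vb}\ge1$ and $r_{uf}\ge r_{vu}$ at all times. Hence $|r(t)|\ge2-r_{vb}(0)$. Optimality requires $(2-r_{vb}(0))\Lambda\le\Lambda+4$, and so
$$r_{vb}(0)>1/2.\tag{13}$$

If $g\notin\{v,u\}$, the roles of $u$ and $b$ are symmetric, and we also get $r_{vu}(0)>1/2$. Then $v$ pays less than its unit of cash in period $0$ while remaining indebted. This contradicts Theorem 1(a).

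If $g\in\{v,u\}$, take $c(1)=0$. The constant sequence $\mathbf 1_{(v,u)}+\mathbf 1_{(u,f)}$ is weakly admissible, so $L^*\le2\Lambda$. For any admissible plan, (10) gives the following at all times.

- If $g=u$, then $r_{vu}+r_{vb}\ge1$, $r_{bu}\ge r_{vb}$ and $r_{uf}\ge r_{vu}+r_{bu}$.
- If $g=v$, then $r_{bv}\ge r_{vb}$ and $r_{uf}\ge r_{vu}\ge1+r_{bv}-r_{vb}$.

In both cases $|r(t)|\ge2+r_{vb}(t)$. Optimality forces $r_{vb}(0)=0$, contradicting (13). ∎

### A.5 Proof of Corollary 2

**(a)** All walks are now deterministic. Consider a trap with $h_\tau(v)=\ell\ge2$, whose $\tau$-walk is the path $v=q_0\to\dots\to q_\ell$. By (T1), $\pi_v-\pi_{q_j}\ge j$. The bank $b$ is terminal for $\tau$ and $\pi_v-\pi_b\le1$, so $b$ is off the path.

Follow $v\to b$ and then $\sigma$, until the walk meets the path or stops. Let $m$ be the number of arcs used. The $\sigma$-walk repeats no node, since it eventually stops. If it meets the path at $q_j$, then $m\ge2$, and (T2) gives $m\ge\pi_v-\pi_{q_j}\ge j$. Otherwise it stops at a zero of $\pi$, and $m\ge\pi_v\ge\ell$. Either way we have a detour.

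Conversely, take a path with a detour whose first arc is $q_0\to b$. Put $\pi_{q_i}=\ell-i$. Give the end of the detour the value $0$ if it is off the path. Give each interior node of the detour the value at the end plus its remaining number of arcs, and put $\pi=0$ elsewhere. The length condition on the detour says exactly that $\pi_{q_0}-\pi_b\le1$.

Let $\tau$ be the path. Let $\sigma$ be the detour without its first arc, continued along the path if it ends at $q_j$ with $j\ge1$. This is a trap of value $\ell$.

A path with a detour omits at least one node, so $\ell\le n-2$. For $n\ge4$, Example 3 attains this bound. For $n=3$, we have $\kappa=1$.

**(b)** In a trap with $h_\tau(v)>1$, the first step goes to a creditor $u\ne b$, so $h_\tau(v)\le1+H(u)$. The $\sigma$-walk cannot reach $v$. Thus (T2), (T3) and (5) give $\pi_b\le H(b)$, and so $h_\tau(v)\le\pi_v\le1+H(b)$. Therefore $h_\tau(v)\le1+H_2(v)$.

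For $F=\mathcal V$, take distinct creditors $u,b$ of $v$ with $H_2(v)=H(u)\le H(b)$. Let $\tau$ be $v\to u$ followed by a longest path from $u$. It avoids $b$, because $H$ strictly decreases along it. Let $\sigma$ be a longest path from $b$. With $\pi_v=1+H(u)$ and $\pi=H$ elsewhere, this is a trap of value $1+H_2(v)$. ∎

### A.6 Proof of Theorem 3

We average over inputs, as is usual in online lower bounds [11]. For $m\ge2$, take banks $v,b_1,\dots,b_m,q_1,\dots,q_{k-1}$. Put unit debts on all arcs $v\to b_j$ and $b_j\to q_1$, and debt $m$ on each arc $q_i\to q_{i+1}$. By Corollary 2(b), $\kappa=k$.

Let $c(0)=(m-1)\mathbf 1_v$, so that $d(0)=\mathbf 1_v-m\mathbf 1_{q_{k-1}}$. In scenario $j$, the only further inflow is $c(1)=\alpha\mathbf 1_{b_j}$, which is omitted if $T=1$.

In that scenario, a weakly admissible sequence leaves one unit unpaid along the whole path through $b_j$ in period $0$, and afterwards only on $v\to b_j$. By Lemma 3(b),
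$$0<L^*\le k+\Lambda-1.\tag{14}$$

Fix a realization of the policy's randomness. The numbers $\xi_j=r_{vb_j}(0)$ do not depend on the scenario. Put $\Xi=\sum_j\xi_j$. The inequality $Br(0)\ge d(0)$ gives $\Xi\ge1$. It also shows that each of the $k$ layers of arcs has total residual at least $\Xi$. Thus $|r(0)|\ge k\Xi$.

Now consider scenario $j$ and $t\ge1$. The first layer has total residual at least $1$. By (7), at least $1-\xi_j$ of it lies on arcs to banks other than $b_j$. The inequality $Br(t)\ge d(t)$ carries that amount through each of the other $k-1$ layers. Hence $|r(t)|\ge k-(k-1)\xi_j$. The loss, averaged over the $m$ scenarios, is therefore at least
$$k\Xi+(\Lambda-1)\Big(k-\frac{(k-1)\Xi}{m}\Big).$$

If $m\ge\Lambda$, this expression increases with $\Xi$, so we may replace $\Xi$ by $1$. If the policy obeys absolute priority, then $\Xi=1$ for every $m$. In either case, taking expectations and using (14), we find a scenario with
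$$\frac{\mathbb EL}{L^*}\ge\frac{k\Lambda-(\Lambda-1)(k-1)/m}{k+\Lambda-1}.\tag{15}$$

Taking $m$ large proves (a). For (b), take $m=\lceil\sqrt n\,\rceil$ and $k=n-m\ge2$, so that there are $n$ banks. As $T\to\infty$, the right-hand side of (15) tends to
$$k-\frac{k-1}{m}=n+1-m-\frac{n-1}{m}>n-2\sqrt n.\qquad∎$$
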